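\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cV{{\cal V}}
\def\cD{{\cal D}}
\def\tr{{\rm tr}}
\def\Str{{\rm Str}}
\def\e{{\rm e}}
\begin{document}

\begin{center}
{\Large\bf The Logarithmic Term in the Strong Coupling\\[1mm]
Free Energy of ${\cal N}=2$ SCFTs}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf abstract}
\end{center}

We calculate the $\ln N$ term in the thermal free energy of the ${\cal N}=2$ $Sp(N)$ SCFT with four flavours, and of the six other families of SCFTs on $N$ D3-branes at an F-theory seven-brane with gauge group $G$. It is the next term after the known ones of order $N^2$, $N$ and $N^{1/2}$, and the last that grows with $N$. Using the AdS/CFT correspondence we find that it equals $-\frac{73\pi^2}{61440}(\dim G+2)V_3T^4\ln N$. It comes from the running of quartic Weyl couplings on the seven-brane, caused by gauge loops, by supergravity loops at the conical singularity and by classical graviton exchange. The logarithmic divergence of IIB supergravity in the bulk is shown to cancel. In particular, the free energy density of ${\cal N}=4$ super YM theory has no such term.

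\newpage

\noindent
1. The thermal free energy is one of the simplest unprotected quantities that the AdS/CFT correspondence \cite{Mal} gives at strong coupling. For ${\cal N}=4$ super YM theory its leading term and first string correction were found in \cite{GKP,GKT}. Nojiri and Odintsov \cite{NO} considered the ${\cal N}=2$ $Sp(N)$ theory with one antisymmetric and four fundamental hypermultiplets, whose dual contains a Riemann squared term. They obtained $F=-\frac{\pi^2}{4}V_3T^4N^2(1+\frac{3}{4N})$, where $V_3$ is the spatial volume.

When the bulk couplings are matched to both central charges \cite{KP,BMS}, the coefficient $3/4$ becomes $17/8$. The next term, of order $N^{1/2}$ at fixed coupling $\tau$, comes from the universal $R^4$ interaction \cite{GKT,R4}. Later work added charge and rotation \cite{charged} and treated given five-dimensional couplings to second order \cite{MPL}. The order after $N^{1/2}$ is harder, because all Kaluza--Klein (KK) modes enter, both in loops and in tree exchange. Logarithms at this order are known in the sphere partition function and in flavour correlators of the $Sp(N)$ theory, where localization is available \cite{BKT,CFP}. They have also been studied extensively in AdS$_4$ \cite{log4}. For the AdS$_5$ thermal free energy we know only of estimates of the one-loop term \cite{BR}.

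Our purpose is to find this logarithm. We treat together all rank $N$ SCFTs on D3-branes at a seven-brane with constant $\tau$. Their dual is $AdS_5\times X_\Delta$, where $X_\Delta$ is a five-sphere on which the angle around an $S^3$ has period $2\pi/\Delta$ \cite{AFM}. The seven-brane wraps this $S^3$. The cases are
\[
\begin{array}{c|ccccccc}
G&-&SU(2)&SU(3)&SO(8)&E_6&E_7&E_8\\ \hline
\Delta&6/5&4/3&3/2&2&3&4&6\\
\tau&\e^{i\pi/3}&i&\e^{i\pi/3}&\mbox{any}&\e^{i\pi/3}&i&\e^{i\pi/3}
\end{array}
\]
and $\Delta=2$ is the $Sp(N)$ theory. In each case
\be\label{xi}
\xi\equiv\frac{(\Delta-1)^2}{\Delta}=\frac{\dim G+2}{60}\ .
\ee
For infinite volume, fixed $\tau$ and large $N$ we shall derive
\be\label{main}
F=-\frac{\pi^2V_3T^4}{8}\left\{\Delta N^2+\frac{17}{4}(\Delta-1)N
+\frac{15E(\tau)}{128\pi^{3/2}}\sqrt{\frac N\Delta}
+\frac{73}{128}\,\xi\ln N+{\cal O}(1)\right\},
\ee
where $E(\tau)=\sum_{(m,n)\neq(0,0)}({\rm Im}\,\tau)^{3/2}|m+n\tau|^{-3}$. The first three terms follow from the work quoted above. The fourth is new.

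In the next section we reduce the problem to terms quartic in the Weyl tensor. Section 3 gives the heat kernel formula that we need. The bulk is treated in section 4 and the seven-brane in sections 5 and 6. Section 7 contains two independent checks.

\bigskip\noindent
2. We set the AdS radius $L$ to one except where it is displayed. Let $M$ be a Euclidean five-manifold with $R_{ab}=-4g_{ab}$. Then $M\times X_\Delta$ solves the two-derivative equations, and we write $I=-\ln Z$ for its effective action.

We assume the correspondence and its usual low energy description. This consists of IIB supergravity, an eight-dimensional vector multiplet of $G$, and local higher derivative terms whose coefficients depend only on $\tau$ and the Planck length $\ell$. In the bulk these terms start at eight derivatives. The couplings of the brane to bulk fields, apart from the tension which produces the cone, start at four derivatives \cite{R2,BNG,AT}.

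Since $(L/\ell)^4\propto N$, a bosonic term with $2k$ derivatives is of order $N^{(5-k)/2}$ in the bulk and $N^{(4-k)/2}$ on the brane. The largest correction is of order $N$, and its second order effect is of order $N^2/N^2$. Hence all positive powers of $N$ are found by evaluating the action on the uncorrected solution.

At order $N^0$ there are two nonlocal contributions: the one-loop determinants and the second order effect just mentioned. Neither depends on $\ell$, but their sum contains a divergence $-B\ln(\Lambda L)$, where $\Lambda$ is the ultraviolet cutoff and $B$ is the integral of a local density. The local couplings which absorb it depend on $\Lambda$ only through $\Lambda\ell$. What remains is\footnote{Isolated zero modes give no extensive contribution and play no role for $V_3\to\infty$.}
\be\label{Ilog}
I_{\log}=-B\ln(L/\ell)=-\tfrac14B\ln N+{\cal O}(1)\ .
\ee

Thus, up to ${\cal O}(1)$, $I$ is the integral over $M$ of a polynomial in the Weyl tensor $C$ and its derivatives. Give $C$ weight two and $\nabla$ weight one. Terms of odd weight contain the $\epsilon$ tensor. They affect neither the black brane nor the parity even correlators used below, and we drop them.

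Let $A=[ab]$, $a<b$, label the generators of $so(5)$, with structure constants $c_{ABC}$, and regard the curvature as a matrix, $R_{AB}=C_{AB}-\delta_{AB}$. On $M$ the Bianchi identity implies \cite{Ham}
\be\label{Ham}
\nabla^2C=-8C-2C\cdot C-2C^\#\ ,\qquad
C^\#_{AB}\equiv\tfrac12c_{ACD}\,c_{BEF}\,C_{CE}C_{DF}\ ,
\ee
where the dot is the matrix product. After integration by parts, the terms of weight at most six therefore reduce to $1$, $C^2\equiv C_{abcd}C^{abcd}$ and a cubic invariant $C^3$, which is unique in five dimensions. The only further terms are quartic in $C$. For the $R^4$ interaction this is known, and for $B$ it will be seen below. Hence
\be\label{I5}
I=\int_M\left\{\alpha_0-\alpha_2C^2+\alpha_3C^3-Q(C)\right\}+{\cal O}(1)\ ,
\ee
with $Q$ quartic.

The $\alpha_i$ depend on many couplings to the five-form and to the internal curvature, but we do not have to calculate them. Eq.~(\ref{I5}) generates the stress tensor correlators, and $Q$ does not contribute to the two- and three-point functions. For the other terms the holographic anomaly \cite{BNG} gives
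\be\label{dict}
a=\frac{\pi^2}{4}\alpha_0\ ,\qquad c-a=16\pi^2\alpha_2\ ,
\ee
up to ${\cal O}(1)$. The three-point coefficient $t_4$ is a nonzero multiple of $\alpha_3/\alpha_0$, and it vanishes in any SCFT \cite{HM}. The central charges are \cite{AT}
\be\label{ac}
a=\frac{\Delta N^2}{4}+\frac{(\Delta-1)N}{2}-\frac1{24}\ ,\qquad
c=\frac{\Delta N^2}{4}+\frac{3(\Delta-1)N}{4}-\frac1{12}\ .
\ee
So $\alpha_3={\cal O}(1)$, and $\alpha_0,\alpha_2$ contain neither $N^{1/2}$ nor $\ln N$. This extends the matching argument of \cite{BMS}. It shows that {\it all terms of weight at most six cancel in $B$}. From now on $\simeq$ denotes equality up to such terms and total derivatives.

The black brane is
\be
ds^2=r^2(1-w)(dx^0)^2+\frac{dr^2}{r^2(1-w)}+r^2\sum_{i=1}^3(dx^i)^2\ ,
\qquad w=\frac{(\pi T)^4}{r^4}\ .
\ee
Its Weyl tensor is diagonal,
\be\label{lam}
C_{AB}=w\lambda_A\delta_{AB}\ ,\qquad
\lambda_{0r}=3\ ,\quad\lambda_{0i}=\lambda_{ri}=-1\ ,\quad\lambda_{ij}=1\ ,
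\ee
so that $C^2=72w^2$. In units of $V_3(\pi T)^4/T$ the renormalized volume is $-1/8$, and $\int_Mw^n=1/(4n-4)$ for $n\geq2$. Writing $Q=Q_0w^4$, we find
\be\label{F}
F=TI=-\frac{\pi^2V_3T^4}{8}\left\{9c-5a+\frac{2\pi^2}{3}Q_0+{\cal O}(1)\right\}.
\ee
With (\ref{ac}) this gives the first two terms of (\ref{main}). The third is the relative correction $\frac{15}{8}\zeta(3)\alpha'^3/L^6$ of \cite{GKT}, with $L^4/\alpha'^2=4\pi\Delta N/{\rm Im}\,\tau$ and with $2\zeta(3)({\rm Im}\,\tau)^{3/2}$ completed to $E(\tau)$ \cite{R4}. It remains to find the quartic part of $B$.

\bigskip\noindent
3. For a representation $Y$ of $Spin(5)$ with antihermitian generators $\Sigma^A$, consider the Lichnerowicz type operator
\be
\cD=-\nabla^2-U\ ,\quad U=C_{AB}\Sigma^A\Sigma^B\ ,\quad
{\rm Tr}\,\e^{-t\cD}\sim\frac{1}{(4\pi t)^{5/2}}\sum_kt^k\int_Mb_{2k}[Y]\ .
\ee
The $b_{2k}$ are traces of universal polynomials in $U$, the bundle curvature $\Omega_A=R_{AB}\Sigma^B$, the Riemann tensor and their derivatives \cite{Vas}. We extend them linearly to formal combinations of representations, in which anticommuting fields count negatively. The one-loop action is $-\frac12\int_{\Lambda^{-2}}dt/t$ of the total heat trace, so the $t^0$ term of that trace is the one-loop part of $B$.

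A vector multiplet with sixteen supercharges, including its ghosts, corresponds to
\be
\cV={\bf5}+3\cdot{\bf1}-2\cdot{\bf4}\ ,
\ee
and IIB supergravity corresponds to $\cV\otimes\cV$. For $f\in so(5)$ with skew eigenvalues $x_1,x_2$ put $p_1=x_1^2+x_2^2$ and $p_2=x_1^2x_2^2$. Then
\be\label{char}
\Str_\cV\,\e^{f\cdot\Sigma}
=\prod_\pm\left(2\cos\frac{x_1\pm x_2}{2}-2\right)
=\frac{p_1^2-4p_2}{16}+{\cal O}(f^6)\ .
\ee
Reordering a product of generators changes it only by shorter products. It follows from (\ref{char}) that any product of fewer than four generators has zero supertrace on $\cV$. The supertrace of four is a symmetric tensor $d_{ABCD}$, with $d(f,f,f,f)=\frac32(p_1^2-4p_2)$. For a quartic polynomial $P(f)$ with symmetric coefficients $P_{ABCD}$ we define
\be
\langle P\rangle=16\,d_{ABCD}P_{A'B'C'D'}\,C_{AA'}C_{BB'}C_{CC'}C_{DD'}\ .
\ee

Let $Y$ be a combination of ${\bf1},{\bf4},{\bf5}$. Since $U$ vanishes on these three representations, $U=2C_{AB}\Sigma_\cV^A\Sigma_Y^B$ on $\cV\otimes Y$. A nonzero term of $b_8[\cV\otimes Y]$ needs four generators $\Sigma_\cV$. It must therefore consist of four undifferentiated factors of $U$ or $\Omega$, and their order is irrelevant. Such terms can be read off from the heat kernel in a constant commuting field, $\det^{1/2}(t\Omega/\sinh t\Omega)\,\e^{tU}$. Setting $f=2t\Omega$, we obtain\footnote{This is the counting behind the local index theorem \cite{Get}. The same structure is familiar from the elliptic genus in string amplitudes \cite{LNSW}. Counterterms in flat eight-dimensional space were studied in \cite{DJST}.}
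\be\label{b8}
b_8[\cV\otimes Y]\simeq\langle P_Y\rangle\ ,\qquad
P_Y=\left[\,\prod_{i=1}^2\frac{x_i/2}{\sin(x_i/2)}\ \tr_Y\e^{f\cdot\Sigma}\right]_{\rm quartic}.
\ee
With $S\equiv{\bf4}-4\cdot{\bf1}$ and $\tr_{\bf4}\e^{f\cdot\Sigma}=4\cos\frac{x_1}2\cos\frac{x_2}2$, this gives
\be\label{P}
P_{\bf1}=\frac{7p_1^2-4p_2}{5760}\ ,\qquad
P_\cV=\frac{p_1^2-4p_2}{16}\ ,\qquad P_S=-\frac16P_\cV\ .
\ee

To evaluate these on (\ref{lam}), note that $p_1=\sum_Af_A^2$ and that $p_2$ is the sum of the five squared $4\times4$ Pfaffians of $f$. Four types of monomial occur. The last column below is their sum at $f_A=\lambda_A$.
\[
\begin{array}{l|cccc}
&\mbox{in }p_1^2&\mbox{in }p_2&\mbox{orderings}&\mbox{sum}\\ \hline
f_A^4&1&0&1&90\\
f_A^2f_B^2\ \mbox{(one common index)}&2&0&6&78\\
f_A^2f_B^2\ \mbox{(no common index)}&2&1&6&39\\
f_Af_Bf_Cf_D\ \mbox{(indices form a 4-cycle)}&0&\pm2&24&27
\end{array}
\]
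Each row contributes to $\langle P\rangle/24w^4$ the product of its coefficients in $p_1^2-4p_2$ and in $P$, times the sum, divided by the number of orderings. Therefore
\be\label{val}
\langle p_1^2\rangle=24(90+52-26)w^4=2784w^4,\quad
\langle p_2\rangle=-24(13+18)w^4=-744w^4.
\ee

\bigskip\noindent
4. Away from the brane $X_\Delta$ is locally $S^5$, so the bulk part of $B$ is $1/\Delta$ times its value on $M\times S^5$. One expects it to vanish from flat space amplitudes \cite{GSB}. Graviton amplitudes with four or five legs do not see terms like $F_5^2C^4$, however, so we calculate it directly.

We use the KK spectrum of \cite{KRN} with Lichnerowicz operators on $M$, as in \cite{BT}. A field dual to an operator of dimension $\nu+2$ contributes the heat trace of
\be\label{op}
\cD-c_5+c_4+\nu^2-4
\ee
on the combination $Y$ in the table below, where the subtractions impose transversality. Here $c_4$ is the $SO(4)$ Casimir of the spin of the field. The $SO(5)$ Casimir $c_5$ equals $0,\frac52,4,6,10,\frac{15}2$ on ${\bf1},{\bf4},{\bf5},{\bf10},{\bf14},{\bf16}$.

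A tower $(k,k';s)$ consists of the $SU(4)$ representations $[k,l,k']$ with $y\equiv l+2+\frac12(k+k')=\nu+s$. Their dimension is
\be
\frac{(k+1)(k'+1)}{12}\left(y^2-\frac{(k+k'+2)^2}{4}\right)\left(y^2-\frac{(k-k')^2}{4}\right).
\ee
The sum over the towers of one spin has the form $\frac1{12}(n\nu^4+m\nu^2+{\rm const})$:
\[
\begin{array}{l|c|c|l|r|r}
&Y&c_4&\mbox{towers}&n&m\\ \hline
\mbox{scalar}&{\bf1}&0&(0,0;\pm4),\ 2(2,0;\pm2),&25&335\\
&&&2(0,0;0),\ (2,2;0)&&\\
\mbox{vector}&{\bf5}-{\bf1}&3&(1,1;\pm2),\ 2(1,1;0)&16&128\\
\mbox{two-form}&{\bf10}-{\bf5}+{\bf1}&4&(0,0;\pm2),\ (2,0;0)&5&31\\
\mbox{graviton}&{\bf14}-{\bf5}&8&(0,0;0)&1&-1\\
\mbox{spinor}&-{\bf4}&3/2&(1,0;\pm3),\ (1,0;\pm1),&20&214\\
&&&(2,1;\pm1)&&\\
\mbox{gravitino}&{\bf4}-{\bf16}&11/2&(1,0;\pm1)&4&14
\end{array}
\]
The heat trace on $M$ has only half-integer powers of $t$, so only half-integer powers in the KK sum contribute to $B$. By the Euler--Maclaurin formula these are given by the integral over $\nu>0$, whatever happens at the lowest levels:
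\be
\int_0^\infty\frac{d\nu}{12}\,(n\nu^4+m\nu^2+\cdots)\,\e^{-t\nu^2}
=\frac{\pi^3}{(4\pi t)^{5/2}}\left(n+\frac23mt+{\cal O}(t^2)\right).
\ee
Multiply this by $\e^{t(4-c_4+c_5)}Y$ and add the six rows. Apart from the prefactor, the terms of order $t^0$ and $t^1$ are
\begin{align}
&{\bf14}+5\cdot{\bf10}+10\cdot{\bf5}+14\cdot{\bf1}-4\cdot{\bf16}-16\cdot{\bf4}
=\cV\otimes\cV\ ,\nonumber\\
&\tfrac13\left(16\cdot{\bf14}+152\cdot{\bf10}+376\cdot{\bf5}+728\cdot{\bf1}
-100\cdot{\bf16}-688\cdot{\bf4}\right)\nonumber\\
&\hspace{5cm}=\tfrac{16}{3}\,\cV\otimes\cV-12\,\cV\otimes S\ .
\end{align}
Higher orders multiply $b_{2k}$ with $k\leq3$. Using (\ref{b8}) and (\ref{P}), we find
\be\label{Bbulk}
B_{\rm bulk}\simeq\frac{\pi^3}{\Delta(4\pi)^5}\int_M
\left\{b_{10}[\cV\otimes\cV]+\frac{22}{3}\langle P_\cV\rangle\right\}.
\ee

In $b_{10}[\cV\otimes\cV]$ four generators must act on each factor $\cV$. The only possibilities are $U^5$, $U^4$ with two derivatives, $U^3\Omega^2$ and $RU^4$. In the last three the order of the factors is irrelevant, so their coefficients are those of the commuting expansion $\e^{tU}(1+\frac t6R+\frac{t^2}{12}\Omega_{ab}\Omega^{ab}-\frac{t^3}{12}(\nabla U)^2)$. Up to a total derivative,
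\be\label{b10}
b_{10}=\Str\left\{\frac{U^5}{120}+\frac{U^3\nabla^2U}{72}
+\frac{U^3\,\Omega_{ab}\Omega^{ab}}{72}+\frac{RU^4}{144}\right\}.
\ee
Write $U[X]=2X_{AB}\Sigma^A\otimes\Sigma^B$, so that $U=U[C]$. Only the part of $\Omega_{ab}\Omega^{ab}$ acting on both factors contributes, and it is $2U[C\cdot C-2C+1]$.

For $U^5$ we need the supertrace on $\cV$ of five generators $\Sigma_1\cdots\Sigma_5$. Its symmetric part vanishes because (\ref{char}) is even in $f$. It therefore equals $\frac12\sum_{i<j}u_{ij}$, where $u_{ij}$ is $d$ evaluated on $[\Sigma_i,\Sigma_j]$ and the other three generators. We have $u_{ij}=-u_{ji}$, and $\sum_ju_{ij}=0$ because $d$ is invariant.

Let $(\ ,\ )$ denote the contraction of two such tensors with five copies of $C_{AB}$, and put $z=(u_{12},u_{12})$. Permutation symmetry and the two relations give $(u_{12},u_{34})=0$ and $(u_{12},u_{13})=-z/3$. Then
\be
\Str\,U^5=\frac{2^5}{4}\left(10z-\frac{20z}{3}\right)=\frac{80z}{3}
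=\frac{10}{3}\,\Str\,U^3U[C^\#]\ ,
\ee
since $\Str\,U^3U[C^\#]=8z$. When this and (\ref{Ham}) are substituted into (\ref{b10}), the terms with $C^\#$ cancel, and so do those with $C\cdot C$. With $R=-20$ and $\Str\,U^4=24\langle P_\cV\rangle$ we are left with
\be
b_{10}[\cV\otimes\cV]\simeq-\left(\frac{8+4}{72}+\frac{20}{144}\right)\Str\,U^4
=-\frac{22}{3}\langle P_\cV\rangle\ .
\ee
This cancels the second term of (\ref{Bbulk}), so $B_{\rm bulk}\simeq0$. The argument of section 2 also applies to ${\cal N}=4$ $SU(N)$ super YM theory, where $a=c=(N^2-1)/4$ and there is no brane. Its free energy density therefore has no $\ln N$ term at order $N^0$.

\bigskip\noindent
5. We now consider the part of $B$ localized on the brane, and write it as
\be\label{Bbrane}
B_{\rm brane}=\frac{2\pi^2}{(4\pi)^4}\int_M\left(b_{\rm loop}+b_{\rm tree}\right),
\ee
where $2\pi^2$ is the volume of $S^3$. On dimensional grounds the density has weight at most eight, and its weight eight part contains no factor of $1/L$. That part can be calculated with the flux and the internal curvature switched off, on the product of a Ricci flat five-manifold, $\mathbb R^3$ and a flat cone of angle $2\pi/\Delta$. In covariant gauges the heat kernels then factorize.

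The gauge multiplets contribute $\dim G$ copies of $\cV$. For the supergravity fields let $q$ be the sum of the spin in the transverse plane and the IIB $U(1)$ charge, which is $2$ for $\delta\tau$. The relative sign is chosen so that the unbroken supercharges have $q=0$. The states split into a gravity multiplet, two gravitino multiplets and two vector multiplets in eight dimensions:
\be
\cV\otimes\cV=\sum_q\cV\otimes Y_q\ ,\qquad
Y_0={\bf5}+{\bf1}\ ,\quad Y_{\pm1}=-{\bf4}\ ,\quad Y_{\pm2}={\bf1}\ .
\ee
The monodromy requires the orbital angular momentum to be $k\Delta-q$ with $k\in\mathbb Z$. The radial functions are Bessel functions $J_\sigma$ with
\be\label{sig}
\sigma=|q|\quad(k=0)\ ,\qquad\sigma=|k|\Delta-q\,{\rm sign}\,k\quad(k\neq0)\ .
\ee
For $\Delta\geq2$ these are just the regular modes on the orbifold. For $\Delta<2$ some orders lie between $-1$ and $1$, where both $J_{\pm\sigma}$ are square integrable at the tip, and supersymmetry selects (\ref{sig}). Indeed, it relates neighbouring values of $q$ at fixed $k$ by a transverse derivative, which shifts the order by one, while for $q=0$ there is no choice. The resulting mode with $\sigma=\Delta-2$ corresponds to the Coulomb branch operator of dimension $\Delta$ \cite{AFM}.

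The tip contributes a constant $h_q$ to the heat trace on the cone (compare \cite{Che}). The diagonal radial heat kernel is $\frac12\e^{-x}I_\sigma(x)dx$ with $x=\rho^2/2t$, where $\rho$ is the distance from the tip. We insert the regulator $\e^{-x(\cosh\epsilon-1)}$, use $\int_0^\infty\e^{-x\cosh\epsilon}I_\sigma(x)dx=\e^{-\sigma\epsilon}/\sinh\epsilon$ for $\sigma>-1$, and subtract the area term, which belongs to $B_{\rm bulk}$. This gives
\begin{align}
h_q&=\lim_{\epsilon\to0}\left\{\frac1{2\sinh\epsilon}
\left(\e^{-|q|\epsilon}+\frac{2\cosh q\epsilon}{\e^{\Delta\epsilon}-1}\right)
-\frac{1}{2\Delta(\cosh\epsilon-1)}\right\}\nonumber\\
&=\frac{\Delta^2-1}{12\Delta}-\frac{|q|}2+\frac{q^2}{2\Delta}\ .
\end{align}
Hence $b_{\rm loop}\simeq b_8[\cV\otimes Y]$ with
\be
Y=\dim G\cdot{\bf1}+\sum_qh_qY_q
=\frac{\Delta^2-1}{12\Delta}\,\cV+\frac{\Delta-1}{\Delta}\,S+(\dim G+2)\,{\bf1}\ .
\ee
By (\ref{xi}) and (\ref{P}), the dependence on the seven-brane combines into the single factor $\xi$:
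\be\label{loop}
b_{\rm loop}\simeq\xi\left\langle\frac{P_\cV}{12}+60P_{\bf1}\right\rangle
=\frac{\xi}{64}\left\langle5p_1^2-4p_2\right\rangle\ .
\ee
On the black brane, (\ref{val}) gives $b_{\rm loop}\simeq264\,\xi w^4$.

\bigskip\noindent
6. The four-derivative couplings of the brane are sources for bulk fields. In codimension two the self-energy of a source diverges logarithmically already at tree level \cite{GW}. We again need only the weight eight part, and use the same flat cone.

We first list the sources. The only nonzero background tensor is $C$, so a four-derivative term linear in a fluctuation contains two, one or no factors of $C$.

With two factors the fluctuation is undifferentiated. It is the induced metric in $\sqrt g\,C^2$, the four-form coupled to $\tr\,C\wedge C$, or $\delta\tau$. The last coupling is absent. For $\Delta=2$ it would make $c-a$ depend on $\tau$, and otherwise $\delta\tau$ has no rotationally invariant mode.

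With one factor we need a two-derivative tensor with the symmetries of $C$, and only the curvature provides one. With no factor, rotational invariance pairs the transverse derivatives into Laplacians. The bulk equations then reduce the term to a total derivative and to terms already listed.

So the sources are $\tr\,C\wedge C$ and the stress tensor of
\be
I_4=-\gamma\int d^8x\sqrt g\,R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\ .
\ee
Four-form exchange is proportional to $(\tr\,C\wedge C)^2$. It is quartic in $C$ and vanishes for (\ref{lam}), where each two-form $C_{ab}$ is a multiple of $e^a\wedge e^b$.

The constant $\gamma$ and the coefficient $1/2\kappa^2$ of the ten-dimensional Einstein term follow from (\ref{dict}) and (\ref{ac}). At leading order $\alpha_2=2\pi^2\gamma$ and $\alpha_0=4\pi^3/(\Delta\kappa^2)$, so
\be\label{gk}
\gamma=\frac{(\Delta-1)N}{128\pi^4}\ ,\qquad
\kappa^2=\frac{4\pi^5}{\Delta^2N^2}\ ,\qquad
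\Delta\kappa^2\gamma^2=\frac{\xi}{4096\pi^3}\ .
\ee
On a Ricci flat brane $\delta I_4=\frac12\int T^{\mu\nu}\delta g_{\mu\nu}$, with
\be
T_{\mu\nu}=4\gamma\left(K_{\mu\nu}-\tfrac14g_{\mu\nu}C^2\right),\qquad
K_{\mu\nu}\equiv C_{\mu abc}C_\nu{}^{abc}\ .
\ee
In eight dimensions $T_{\mu\nu}T^{\mu\nu}=16\gamma^2K_{\mu\nu}K^{\mu\nu}$ and $T^\mu_\mu=-4\gamma C^2$. The transverse Green function at the tip diverges as $\frac{\Delta}{2\pi}\ln\Lambda L$. The divergent part of ten-dimensional graviton exchange is therefore
\be
-\frac{\kappa^2}{2}\,\frac{\Delta}{2\pi}\ln(\Lambda L)\int d^8x\sqrt g
\left\{T_{\mu\nu}T^{\mu\nu}-\frac18(T^\mu_\mu)^2\right\}.
\ee
Using (\ref{gk}) and the normalization (\ref{Bbrane}), we obtain, when $\tr\,C\wedge C=0$,
\be\label{tree}
b_{\rm tree}\simeq\frac\xi4\left\{K_{\mu\nu}K^{\mu\nu}-\frac18(C^2)^2\right\}.
\ee
For the black brane $K={\rm diag}(24,24,8,8,8)\,w^2$, so $b_{\rm tree}\simeq\frac\xi4(1344-648)w^4=174\,\xi w^4$.

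Adding (\ref{loop}) and using (\ref{Ilog}), we find the logarithmic part of $Q_0$:
\be
Q_0\big|_{\log}=\frac14\cdot\frac{2\pi^2}{(4\pi)^4}\,(264+174)\,\xi\ln N
=\frac{219}{256\pi^2}\,\xi\ln N\ .
\ee
Substitution into (\ref{F}) gives $\frac{73}{128}\xi\ln N$ and completes the derivation of (\ref{main}).

For the $Sp(N)$ theory the result reads
\be\label{Sp}
F=-\frac{\pi^2V_3T^4N^2}{4}\left\{1+\frac{17}{8N}+\frac{15E(\tau)}{128(2\pi N)^{3/2}}
+\frac{73}{512}\frac{\ln N}{N^2}+{\cal O}(N^{-2})\right\}.
\ee
It can be compared with the free field value $F_0=-\frac{\pi^2}{3}V_3T^4(N^2+2N-\frac14)$ \cite{NO}:
\be
\frac F{F_0}=\frac34\left\{1+\frac1{8N}+\frac{15E(\tau)}{128(2\pi N)^{3/2}}
+\frac{73}{512}\frac{\ln N}{N^2}+{\cal O}(N^{-2})\right\}.
\ee
Each of the three corrections moves the ratio from $3/4$ towards one.

\bigskip\noindent
7. We give two checks, neither of which was used above.

The first tests the cancellation of lower weight terms, which section 2 deduced from the SCFT. For the gauge multiplet it can be seen directly. Its KK tower on $S^3$ \cite{AFM} has multiplicities $\nu^2$ for vectors, $4\nu^2+6$ for scalars and $2\nu^2+\frac32$ for spinors. Put $k_Y=\sum_jt^jb_{2j}[Y]$. The method of section 4 gives the full density as the $t^4$ coefficient of
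\be
\e^{5t}\left\{k_\cV-3t\,k_S-\left(18t^2+{\cal O}(t^3)\right)k_{\bf1}\right\}.
\ee
Up to a constant this is $b_8[\cV]-3b_6[S]-15b_4[S]-18b_4[{\bf1}]$. Here $b_8[\cV]$ is exactly $\langle P_{\bf1}\rangle$ with $C_{AB}$ replaced by $R_{AB}$, and $b_4,b_6$ are given in \cite{Vas}. On the black brane, up to constants and total derivatives,
\be
b_8[\cV]=\tfrac{39}{10}w^4+\tfrac{12}5w^2,\quad b_6[S]=\tfrac{67}{5}w^2,\quad
b_4[S]=-3w^2,\quad b_4[{\bf1}]=\tfrac25w^2.
\ee
There is no $w^3$ term, and the coefficient of $w^2$ is $\frac{12}5-\frac{201}5+45-\frac{36}5=0$, as required.

The second tests the sign and size of the exchange term. Expanding the tensor $d$ shows that (\ref{tree}) equals $\frac\xi{16}\langle p_1^2\rangle$ when $\tr\,C\wedge C=0$, so that
\be\label{tot}
b_{\rm loop}+b_{\rm tree}\simeq\frac\xi{64}\left\langle9p_1^2-4p_2\right\rangle
=\frac\xi8\langle p_1^2\rangle+\frac\xi4\langle P_\cV\rangle\ .
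\ee
Seven-branes with a common $\tau$ and $\sum_i(1-1/\Delta_i)=2$ close the transverse space to a sphere. This background is dual to the heterotic string on $T^2$. There the quartic curvature couplings at the order we need are one-loop exact, apart from the unprotected structure $\langle P_\cV\rangle\propto t_8t_8R^4$ \cite{het}.

The massless heterotic fields form $\cV\otimes Y$. The vector multiplets have total rank $18$ and ${\rm rank}\,G_i=10-12/\Delta_i$, so $\dim Y=\sum_i(\dim G_i+2)$. Modulo $P_\cV$, (\ref{P}) gives $P_Y=\frac{\dim Y}{960}p_1^2=\frac1{16}\sum_i\xi_i\,p_1^2$. This multiplies the logarithm of the heterotic string mass scale. The heterotic string is a D3-brane wrapped on the sphere, so at fixed area that scale is proportional to $\ell^{-2}$. The coefficient of $\ln(1/\ell)$ is then $\frac18\sum_i\xi_i\langle p_1^2\rangle$, in agreement with (\ref{tot}). The loops alone would give half of it.

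\bigskip\noindent
8. To summarize, eq.~(\ref{main}) contains every term of the thermal free energy that grows with $N$ at fixed $\tau$, for all seven families. The new logarithmic term is independent of $\tau$ and proportional to $\dim G+2$. Its calculation needs only the massless spectrum and the central charges, because the stress tensor three-point function fixes the net effect of the unknown couplings to the flux.

The same density applies to the black hole with horizon $S^3$ of radius $r_+$, whose Weyl tensor is (\ref{lam}) with $w=r_+^2(1+r_+^2)/r^4$. In the logarithmic term one replaces $(\pi T)^4$ by $(1+r_+^2)^4/r_+^4$. At finite volume zero modes may add further logarithms, which we have not examined.

We have not calculated the ${\cal O}(1)$ term. It requires the finite parts of the determinants and of the exchange on the black brane, together with the finite quartic couplings of the seven-brane. For the $Sp(N)$ theory it would be interesting to find the dependence of these couplings on $\tau$.

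\end{document}
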